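\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}

\title[Sorting probability via order statistics]
{Sorting probability for large Young diagrams\\ via order statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Pak and Panova showed that a smooth skew Young diagram with $n$ squares
and a bounded number of rows has sorting probability $O(1/\sqrt n)$. We give a
short elementary proof. It rests on one observation: if the rows of such a
diagram are filled with independent sorted samples, then the columns come out
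sorted with probability bounded away from zero. A second short argument
recovers their bounds for thick and Thoma--Vershik--Kerov shapes.
\end{abstract}

\maketitle

\section{Introduction}

Random standard Young tableaux are hard to analyze because their rows interact.
Without the conditions on columns, a tableau would be a random shuffle of
chains, and the position of any square could be read off from a binomial
coefficient. In this paper we show that for smooth shapes, dropping these
conditions costs only a constant factor. This is enough to prove the main
theorem of Chan, Pak and Panova~\cite{CPP} without counting any tableaux.

\subsection{Sorting probability}
Let $P$ be a poset on $n\ge 2$ elements, and let $L:P\to\{1,\ldots,n\}$ be a
uniform random order preserving bijection. The \emph{sorting probability}
\[
\de(P)\,:=\,\min_{x\ne y}\,\bigl|\,2\,\Pb[L(x)<L(y)]-1\,\bigr|
\]
is the bias of the fairest comparison in~$P$. The $\frac13$--$\frac23$
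Conjecture predicts that $\de(P)\le\frac13$ unless $P$ is a chain.

\subsection{Main results}
Let $\la=(\la_1,\ldots,\la_d)$ and $\mu=(\mu_1,\ldots,\mu_d)$ be partitions with
$\mu\subseteq\la$. We write $\la/\mu\vdash n$ when the skew diagram has $n$
squares, and $P_{\la/\mu}$ for the poset of these squares, ordered coordinatewise.

\begin{thm}[{Main theorem, \cite[Thm~1.5]{CPP}}]\label{t:main}
For all $d\ge2$ and $\ep>0$ there is a constant $C_{d,\ep}$ with the following
property. If $\la/\mu\vdash n$ has at least two nonempty rows, and
\begin{equation}\label{eq:smooth}
\la_i-\la_{i+1}\,\ge\,\ep n\qquad\text{for all }\ 1\le i<d,
\end{equation}
then
\[
\de(P_{\la/\mu})\,\le\,\frac{C_{d,\ep}}{\sqrt n}\,.
\]
\end{thm}

Every shape that is \emph{$\ep$-smooth} in the sense of~\cite{CPP}
satisfies~\eqref{eq:smooth}. That definition also asks for $\la_d\ge\ep n$,
which we do not need. The exclusion of one-row shapes is left implicit
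in~\cite{CPP}, but it is necessary, see~\S\ref{ss:examples}. Apart from this,
$\mu$ is arbitrary, so some rows of $\la/\mu$ may be short or empty.

Our second result replaces smoothness with a condition on row lengths.

\begin{thm}\label{t:thick}
Let $\la/\mu\vdash n$ have at most $d$ rows. Suppose that its top nonempty row
and some other row have at least $\ep n$ squares each, where $\ep>0$. Then
\[
\de(P_{\la/\mu})\,\le\,\frac{110\,d^2}{\ep\sqrt n}\,.
\]
\end{thm}

This applies to \emph{$\ep$-thick} partitions, where $\mu=\varnothing$ and
$\la_d\ge\ep n$. It also applies to large \emph{Thoma--Vershik--Kerov} (TVK)
shapes $\la_i=\lfloor\alpha_in\rfloor$, $\mu_i=\lfloor\beta_in\rfloor$ with two
or more nonempty rows, since every nonempty row then has linear length. It
therefore gives the three companions of the main theorem,
\cite[Thms~1.2--1.4]{CPP}.

\subsection{Prior work on sorting probability}
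Linial~\cite{Lin} proved the $\frac13$--$\frac23$ Conjecture for posets of width
two, and Olson and Sagan~\cite{OS} proved it for skew Young diagrams. For general
posets, the bound $\frac5{11}$ of Kahn and Saks~\cite{KS} was lowered to
$\frac1{\sqrt5}$ in~\cite{BFT}, and recently a little further in~\cite{ACPP}.

The original proof of Theorem~\ref{t:main} estimates the probability that a
random tableau passes through a given intermediate shape. This requires the
number of skew tableaux up to a constant factor, which is obtained
in~\cite{CPP} from the Naruse hook-length formula and bounds on Schur
polynomials. For two equal rows, the stronger bound $O(n^{-5/4})$ is
known~\cite{CPP2}.

Aires and Kahn~\cite{AK} later used correlation inequalities and log-concavity to
show that $\de(P_{\la/\mu})\to0$ for all large skew diagrams of bounded width,
other than chains. Combined with their work, the proof of the Kahn--Saks
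Conjecture by Aires~\cite{Air} removes the restriction on the width. These results
are much more general than Theorem~\ref{t:main}, but they are qualitative and do
not give the rate $1/\sqrt n$.

\subsection{Some examples}\label{ss:examples}
For $\la=(2n,n)$ and $\mu=(n,n)$, the partition $\la$ is $\frac13$-smooth, while
$\la/\mu$ is a single row and $\de(P_{\la/\mu})=1$. Hence two nonempty rows are
needed in Theorem~\ref{t:main}.

Next, take $\la=(a,b)$ and $\mu=\varnothing$. By the ballot theorem, a random
shuffle of the two rows is a standard tableau with probability
$\frac{a-b+1}{a+1}$. This stays away from zero when $a-b\ge\ep n$, and our proof
of Theorem~\ref{t:main} extends this fact to all smooth shapes. For $a=b$ the
probability tends to zero, so Theorem~\ref{t:thick} needs a different argument.

\subsection{Our work in context}
We keep two ideas from~\cite{CPP}. One is to compare a fixed square with the
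successive squares of another row. This goes back to Linial~\cite{Lin}, and our
Lemma~\ref{l:linial} is a version of \cite[Lem.~5.1]{CPP}. The other is to regard
a random tableau as a simpler random object conditioned on an event.

In \cite[\S5]{CPP} that object is a lattice walk with a free endpoint. The event
has polynomially small probability, so the comparison serves only to discard very
unlikely paths. We fix the row lengths in advance and use smoothness to make the
probability a constant. The comparison then proves the theorem by itself. Our
continuous model is Stanley's order polytope~\cite{Sta}; order statistics were
applied to the enumeration of tableaux by Sun~\cite{Sun}.

\subsection{Structure of the paper}
Section~\ref{s:def} sets up the model. Section~\ref{s:outline} derives
Theorem~\ref{t:main} from three lemmas, which are proved in
Section~\ref{s:smooth}. Section~\ref{s:thick} proves Theorem~\ref{t:thick} and
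plays no part in the main theorem. Section~\ref{s:finrem} contains final remarks.

\section{Definitions, notation and background results}\label{s:def}

\subsection{Order statistics}\label{ss:order}
A \emph{sorted sample} of size $m$ consists of $m$ independent uniform points of
$[0,1]$, listed in increasing order $U_1<\ldots<U_m$. We use the following
textbook facts, see e.g.\ \cite[Ch.~I and~V]{Dev}.
\begin{enumerate}
\item[(a)] The variable $U_{r+1}$ has density $m\binom{m-1}{r}t^r(1-t)^{m-1-r}$.
\item[(b)] With $U_0:=0$ and $U_{m+1}:=1$, every gap $U_{k+1}-U_k$ has mean
$\frac1{m+1}$.
\item[(c)] Let $S_1,S_2,\ldots$ be the partial sums of independent exponential
variables of mean one. Then $(S_1/S_{m+1},\ldots,S_m/S_{m+1})$ is a sorted sample
of size~$m$, and is independent of $(S_{m+1},S_{m+2},\ldots)$.
\end{enumerate}

\subsection{Standard Young tableaux as conditioned samples}
Row $i$ of $\la/\mu$ consists of the squares $(i,j)$ with $\mu_i<j\le\la_i$, and
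has length $n_i:=\la_i-\mu_i$. The \emph{middle square} of a row of length
$m\ge1$ is its $\lceil m/2\rceil$-th square from the left.

Let $T:\la/\mu\to[0,1]$ be the random filling whose rows are independent sorted
samples. Thus $T$ is uniform among fillings with increasing rows. We ignore ties,
which have probability zero. Consider the event
\[
\Cc\,:=\,\bigl\{\,T(i,j)<T(i+1,j)\ \text{ whenever both squares lie in }\la/\mu\,\bigr\}.
\]
Given $\Cc$, the filling is uniform among those with increasing rows and columns.
This set is a disjoint union of simplices of volume $1/n!$, one for each linear
extension of $P_{\la/\mu}$. Hence, for all squares $x,y$,
\begin{equation}\label{eq:model}
\Pb[L(x)<L(y)]\,=\,\Pb[T(x)<T(y)\mid\Cc].
\end{equation}

\section{Proof outline}\label{s:outline}

\subsection{Three lemmas}
Let $R$ be a row of $\la/\mu$ of length $M\ge1$, and let $x$ be a square
outside~$R$. Denote by $N$ the number of entries of $T$ in row $R$ that are
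smaller than~$T(x)$.

\begin{lemma}\label{l:linial}
We have $\ \de(P_{\la/\mu})\le\max_k\Pb[N=k\mid\Cc]$.
\end{lemma}

\begin{lemma}\label{l:free}
If $x$ is the middle square of a row of length $m$, then
$\ \Pb[N=k]\le\frac{2\sqrt m}{M+1}\ $ for all~$k$.
\end{lemma}

\begin{lemma}[Main lemma]\label{l:main}
For every $\ep>0$ there is $c=c(\ep)>0$ such that \eqref{eq:smooth} implies
$\ \Pb[\Cc]\ge c^{\,d}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{t:main}}
Let $R$ be a longest row, so that $M\ge n/d$. Let $x$ be the middle square of
another nonempty row, of length $m\le M$. The three lemmas give
\begin{equation}\label{eq:final}
\de(P_{\la/\mu})\,\le\,\max_k\frac{\Pb[N=k]}{\Pb[\Cc]}
\,\le\,\frac{2\sqrt m}{c^{\,d}\,(M+1)}
\,\le\,\frac{2\sqrt d}{c^{\,d}}\cdot\frac1{\sqrt n}\,,
\end{equation}
which is the required bound. \qed

\section{The case of smooth skew Young diagrams}\label{s:smooth}

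\subsection{Proof of Lemma~\ref{l:linial}}
Let $\eta$ be the maximum in the lemma; we may assume that $\eta<1$. The numbers
$w_k:=\Pb[N<k\mid\Cc]$ increase from $w_0=0$ to $w_{M+1}=1$ in steps of at
most~$\eta$. Hence $|2w_k-1|\le\eta$ for some~$k$, and $\eta<1$ forces
$1\le k\le M$. If $y$ is the $k$-th square of~$R$, then $w_k=\Pb[L(x)<L(y)]$
by~\eqref{eq:model}. \qed

\subsection{Proof of Lemma~\ref{l:free}}
Write $m=2r+1$ or $m=2r+2$. By \S\ref{ss:order}(a) and $t(1-t)\le\frac14$, the
density of $T(x)$ is at most
\[
m\binom{m-1}{r}4^{-r}\,\le\,2(2r+1)\binom{2r}{r}4^{-r}\,\le\,2\sqrt{2r+1}\,\le\,2\sqrt m.
\]
The second inequality holds because
$\binom{2r}{r}4^{-r}=\prod_{s=1}^r\frac{2s-1}{2s}\le
\prod_{s=1}^r\bigl(\frac{2s-1}{2s+1}\bigr)^{1/2}=(2r+1)^{-1/2}$.
The entries $U_1<\ldots<U_M$ of row $R$ are independent of $T(x)$. Therefore, by
\S\ref{ss:order}(b),
\[
\Pb[N=k]\,=\,\Pb[U_k<T(x)<U_{k+1}]\,\le\,2\sqrt m\;\Eb[U_{k+1}-U_k]
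\,=\,\frac{2\sqrt m}{M+1}
\]
for all $0\le k\le M$. \qed

\subsection{Proof of Main Lemma~\ref{l:main}}
Let $\rho:=(1+\ep)^{1/4}$, and let
\[
\tau(i,j)\,:=\,\frac{j-\mu_i}{\la_i+1-\mu_i}
\]
be the mean of $T(i,j)$. We show that $\tau$ grows by a factor of at least
$\rho^4$ at each step down a column, and that with constant probability $T$ is
everywhere within a factor $\rho^2$ of~$\tau$.

\smallskip
\emph{Step 1.} Suppose $(i,j)$ and $(i+1,j)$ lie in $\la/\mu$, so that
$\mu_{i+1}\le\mu_i<j\le\la_{i+1}$. Subtracting $\mu_i-\mu_{i+1}\ge0$ from the
numerator and the denominator of the fraction $\tau(i+1,j)<1$ cannot increase it.
Thus
\begin{equation}\label{eq:mean}
\tau(i+1,j)\,\ge\,\frac{j-\mu_i}{\la_{i+1}+1-\mu_i}
\,=\,\Bigl(1+\frac{\la_i-\la_{i+1}}{\la_{i+1}+1-\mu_i}\Bigr)\,\tau(i,j)
\,\ge\,\rho^4\,\tau(i,j),
\end{equation}
where the last inequality uses \eqref{eq:smooth} and
$\la_{i+1}+1-\mu_i\le\la_i-\mu_i\le n$.

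\smallskip
\emph{Step 2.} Let $S_k$ be as in \S\ref{ss:order}(c), and let $E_K$ be the event that
\begin{equation}\label{eq:lln}
\rho^{-1}\,<\,S_k/k\,<\,\rho
\end{equation}
for all $k\ge K$. The number $c:=\Pb[E_1]$ depends only on~$\ep$, and we claim
that it is positive. By the strong law of large numbers, $\Pb[E_K]>0$ for
some~$K$. Condition on values of $S_K,S_{K+1},\ldots$ for which $E_K$ holds. By
\S\ref{ss:order}(c), the vector $(S_1,\ldots,S_{K-1})$ is then uniform on the
simplex $0<s_1<\ldots<s_{K-1}<S_K$. The inequalities~\eqref{eq:lln} for $k<K$ cut
out an open subset of this simplex, which is nonempty since it contains the point
$s_k=kS_K/K$. So $E_1$ has positive conditional probability, and the claim follows.

On $E_1$, every ratio $S_k/S_{m+1}$ is within a factor $\rho^2$ of
$\frac k{m+1}$. Apply \S\ref{ss:order}(c) with $m=n_i$. We find that each row
$i$, whatever its length, satisfies
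\begin{equation}\label{eq:tube}
\rho^{-2}\,\tau(i,j)\,<\,T(i,j)\,<\,\rho^2\,\tau(i,j)
\qquad\text{for all }\ \mu_i<j\le\la_i
\end{equation}
with probability at least~$c$.

\smallskip
The rows are independent, so with probability at least $c^{\,d}$ all of them
satisfy~\eqref{eq:tube}. In that case \eqref{eq:mean} gives
\[
T(i,j)\,<\,\rho^2\,\tau(i,j)\,\le\,\rho^{-2}\,\tau(i+1,j)\,<\,T(i+1,j)
\]
for all vertically adjacent squares, so $\Cc$ holds. \qed

\smallskip
The proof of Theorem~\ref{t:main} is now complete.

\section{The case of thick and TVK shapes}\label{s:thick}

Without smoothness $\Pb[\Cc]$ can be small, and we use monotonicity instead.
We write $\Eb_{\la/\mu}$ for the expectation given $\Cc$ in the shape $\la/\mu$.
Two classical results are needed, in this section only.
\begin{itemize}
\item \emph{The FKG inequality}~\cite{FKG}. Let $F$ be a decreasing function on a
finite distributive lattice. Its average over a nonempty up-set is at most its
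average over the lattice, which is at most its average over a nonempty down-set.
\item \emph{The Dvoretzky--Kiefer--Wolfowitz inequality}, see~\cite{Mas}. For a
sorted sample of size $m$, the variable
$\Delta:=\sup_{0\le t\le1}\bigl|\#\{k:U_k\le t\}-mt\bigr|$ satisfies
$\Pb[\Delta>u]\le2e^{-2u^2/m}$ for all $u>0$. In particular,
$\Eb[\Delta]\le2\sqrt m$.
\end{itemize}

\subsection{Concentration of rows}
Let $N_i(t)$ be the number of entries $\le t$ in row~$i$ of~$T$, and let
\[
D^{\pm}\,:=\,\max_i\,\sup_{0\le t\le1}\,\pm\bigl(N_i(t)-n_it\bigr),
\qquad D\,:=\,\max\{D^+,D^-\}.
\]
We bound $D$ by pulling the rows apart. This is a standard device for
nonintersecting paths, see~\cite{CH}. The use of FKG on discretized fillings
follows Shepp~\cite{She}.

\begin{lemma}\label{l:conc}
If $\la/\mu\vdash n$ has at most $d$ rows, then
$\ \Eb_{\la/\mu}[D]\le18\,d^2\sqrt n$.
\end{lemma}

\begin{proof}
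Let $s:=\lceil8d\sqrt n\,\rceil$, and define a shape $\la'/\mu'$ with the same row
lengths by $\la_i':=\la_i+(d-i)s$ and $\mu'_i:=\mu_i+(d-i)s$. Fill its rows
independently. Then $\Eb[D]\le2d\sqrt n\le s/4$, so $D\le s/2$ with probability
at least~$\frac12$. In that case, for all $i<d$ and $t\in[0,1]$,
\[
\bigl(\mu_i'+N_i(t)\bigr)-\bigl(\mu'_{i+1}+N_{i+1}(t)\bigr)
\,\ge\,(1-t)(\mu_i-\mu_{i+1})+t(\la_i-\la_{i+1})+s-2D\,\ge\,0.
\]
Taking $t=T(i+1,j)$ shows that the columns increase. Thus $\Pb[\Cc]\ge\frac12$ in
the shape $\la'/\mu'$, and so $\Eb_{\la'/\mu'}[D]\le s/2$.

To compare the two shapes, fix a rectangle $B\supseteq\la'$. Extend fillings of
any shape $\kappa/\nu$ inside $B$ by $0$ on $\nu$ and by $1$ outside~$\kappa$.
The function
\[
F(T)\,:=\,\max_{(i,j)\in\la/\mu}\,\bigl(j-\mu_i-n_i\,T(i,j)\bigr)
\]
is continuous and decreasing on $[0,1]^B$. On increasing fillings of $\la/\mu$ it
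equals~$D^+$. On increasing fillings of $\la'/\mu'$ it is at most $(d-1)s+D^+$,
since no row has moved by more than $(d-1)s$.

Let $\Rc(\kappa/\nu)$ be the set of weakly increasing fillings of $\kappa/\nu$
with entries in $\{0,\frac1q,\frac2q,\ldots,1\}$, extended to~$B$. Then
$\Rc(\la'/\mu)$ is a distributive lattice under the pointwise order. It contains
$\Rc(\la/\mu)$ as an up-set and $\Rc(\la'/\mu')$ as a down-set. Apply the FKG
inequality and let $q\to\infty$. The averages converge to integrals, and we get
\[
\Eb_{\la/\mu}[D^+]\,=\,\Eb_{\la/\mu}[F]\,\le\,\Eb_{\la'/\mu'}[F]
\,\le\,(d-1)s+s/2\,\le\,9d^2\sqrt n.
\]
Rotating the diagram by $180^\circ$ and replacing $T$ with $1-T$ exchanges $D^+$
and~$D^-$. So $D^-$ obeys the same bound, and $D\le D^++D^-$ finishes the proof.
\end{proof}

\subsection{Tilted binomial distributions}

\begin{lemma}\label{l:tilt}
Let $m\ge 1$ and $0<t<1$. Suppose a random variable $N\in\{0,\ldots,m\}$ has
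probabilities $p_k=\theta_k\binom mk t^k(1-t)^{m-k}$, where
$\theta_0\le\ldots\le\theta_m$. Then
\[
\max_k\,p_k\,\le\,\frac{\Eb\,|N-mt|+1}{m\,t(1-t)}\,.
\]
\end{lemma}

\begin{proof}
Set $p_{m+1}:=0$. The hypothesis gives $(k+1)(1-t)\,p_{k+1}\ge(m-k)\,t\,p_k$ for
$0\le k\le m$. Hence
\[
p_k-p_{k+1}\,\le\,p_k\,\frac{k+1-(m+1)t}{(k+1)(1-t)}
\,\le\,p_k\,\frac{|k-mt|+1}{m\,t(1-t)}\,,
\]
since the middle term can be positive only when $k+1>mt$. Now sum these
inequalities from any given index up to~$m$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:thick}}
Discard the empty rows at the top, so that $n_1\ge\ep n$ and $n_i\ge\ep n$ for
some $i>1$. Let $R$ be the first row, let $x$ be the middle square of row~$i$,
and let $t:=T(x)$. Then $N=N_1(t)$.

Condition on $\Cc$ and on all entries below the first row, and write $\Pb^*$,
$\Eb^*$ for the resulting probability and expectation. Now $t$ is fixed, and the
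first row is a sorted sample conditioned on an event $A$ that is preserved when
entries decrease.

In an unconditioned sample, $N$ is binomial with parameters $n_1$ and~$t$. Given
$N=k$, the sample is formed by $k$ uniform points of $[0,t]$ and $n_1-k$ uniform
points of $[t,1]$, all independent. Replacing a point of the second kind with one
of the first can only lower the order statistics, so $\Pb[A\mid N=k]$ is
nondecreasing in~$k$. By Bayes' rule, Lemma~\ref{l:tilt} applies to $N$
under~$\Pb^*$.

If $|t-\frac12|\le\frac14$, then $t(1-t)>\frac16$, and the lemma gives
\begin{equation}\label{eq:cond}
\Pb^*[N=k]\,\le\,\frac{6\,\Eb^*[D+1]}{\ep n}\,.
\end{equation}
Otherwise $D\ge\bigl|\lceil n_i/2\rceil-n_it\bigr|\ge\frac{\ep n}4-\frac12$, and
\eqref{eq:cond} holds because its right side exceeds~$1$. Average
\eqref{eq:cond} over the entries below the first row. By Lemmas~\ref{l:linial}
and~\ref{l:conc},
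\[
\de(P_{\la/\mu})\,\le\,\max_k\,\Pb[N=k\mid\Cc]
\,\le\,\frac{6\,(18\,d^2\sqrt n+1)}{\ep n}\,\le\,\frac{110\,d^2}{\ep\sqrt n}\,,
\]
where the last step uses $d\ge2$. \qed

\section{Final remarks}\label{s:finrem}

\subsection{}
Inequality~\eqref{eq:final} says slightly more than Theorem~\ref{t:main}. It gives
$\de(P_{\la/\mu})=O_{d,\ep}(\sqrt m/n)$, where $m$ is the length of the shortest
nonempty row. For bounded $m$ this is $O(1/n)$.

\subsection{}
Lemma~\ref{l:main} can also be deduced from a consequence of the Naruse formula:
$\la/\mu$ has at least $n!/\prod_{u\in\la/\mu}h_\la(u)$ standard tableaux, where
$h_\la(u)$ is the hook length in~$\la$, see~\cite{MPP} and \cite[Thm~2.2]{CPP}.
Indeed, the $k$-th square from the right in row $i$ has hook length at most
$k+d-i$, and exactly $k$ if $k\le\ep n$. For $\ep\le 1$, the hooks of this row
therefore have product at most $n_i!\,\ep^{-(d-i)}$, and so
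$\Pb[\Cc]\ge\ep^{d(d-1)/2}$. This route is not elementary, but it gives the
explicit constant $C_{d,\ep}=2\sqrt d\,\ep^{-d(d-1)/2}$ in Theorem~\ref{t:main}.

\subsection{}
Chan, Pak and Panova conjecture that $\de(P_\la)\le C/\sqrt n$ with an absolute
constant, for all partitions other than a row or a column
\cite[Conj.~12.2]{CPP}. The constants in both of our arguments grow with~$d$, and
we do not settle this conjecture.

\end{document}
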